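\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\KK{{\mathbb K}}
\def\SL{{\rm SL}}
\def\FFF{{\mathcal F}}
\def\HHH{{\mathcal H}}

\title[Valence bond states of the triangular lattice]{Linear independence of valence bond states of the triangular lattice and bracket monomials of matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every perfect matching of a graph defines a product of singlets, called a valence bond state. Quantum dimer models are derived under the assumption that these states are linearly independent. This was known for the square, honeycomb and kagome lattices, but not for the triangular lattice. We regard the states as bracket monomials of $\SL_2$ and simplify a hypothetical relation by local operations on its graph. In this way we prove linear independence for every finite subgraph of the triangular lattice, and more generally of any triangulation of the plane with all degrees at least six. For triangular cylinders wrapped along a lattice direction, independence holds if and only if the circumference is at least four. We also prove the conjecture of Wildeboer and Seidel on polygon cells.
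\end{abstract}

\maketitle

\section{Introduction}

Valence bond theory describes states of total spin zero by pairing spins into singlets. It has been tied to invariant theory from the start. A singlet is a \emph{bracket} of two binary vectors, and Rumer, Teller and Weyl~\cite{RTW} used this to find a basis of the space of singlet states. Products of brackets had been recorded by graphs already in the nineteenth century, see~\cite{Kem}.

On a lattice, one mostly admits only singlets between nearest neighbors. Anderson~\cite{And} proposed superpositions of such states as a model for the antiferromagnet on the triangular lattice. Rokhsar and Kivelson~\cite{RK} derived the \emph{quantum dimer model} from them, and it was on the triangular lattice that Moessner and Sondhi~\cite{MS} found the liquid phase of this model. We refer to~\cite{MR} for a survey. The passage from spins to dimers requires the overlap matrix of the nearest-neighbor valence bond states to be invertible. In other words, the states must be \emph{linearly independent}. This has routinely been assumed in the literature, see the account in~\cite[\S I]{WS}.

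The first proofs are due to Chayes, Chayes and Kivelson~\cite{CCK}, who treated the square, honeycomb and square-octagon lattices with free boundary. Twenty years later, Seidel~\cite{Sei} settled the kagome lattice by reducing the question to a rank computation on a finite cell. Wildeboer and Seidel~\cite{WS} extended this computer-assisted method to more than a dozen lattices, with free as well as periodic boundary conditions. A recent application to the checkerboard lattice with some fixed singlets is in~\cite{GKS}. The triangular lattice is covered by none of these papers, and to our knowledge no proof for it has appeared under any of the usual boundary conditions.

Here we solve the problem for the triangular lattice with free boundary, and for its cylinders wrapped along a lattice direction. No computer calculation is involved.

Our notation is as follows. Let $\KK$ be any field; the physical case is $\KK=\CC$. All graphs are simple. To each vertex $v$ we attach a variable $x_v$, and we write $[uv]:=x_u-x_v$. For a matching $M$, with its edges oriented in some way, put
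$$
p_M:=\prod_{uv\in M}[uv].
$$
We call a finite graph \emph{independent} if the polynomials $p_M$ of its perfect matchings are linearly independent over $\KK$. For $\KK=\CC$, this says exactly that its valence bond states are linearly independent, see Section~\ref{sec:sing}.

Let us outline the method. If the edges of a graph are algebraically independent as Pl\"ucker coordinates, then the graph is independent, and Bernstein~\cite{Ber} has characterized this stronger property. But it allows at most $2n-3$ edges on $n$ vertices, whereas a large piece of the triangular lattice has about $3n$. So one has to use that only matchings occur. We start from a relation with as few vertices as possible. At a corner of its graph we delete one bond, at the price of identifying two variables. The identification can be pushed along the boundary, and it disappears at the next corner. What is left is a smaller relation. A curvature count provides the two corners, and we obtain our first result.

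\begin{theorem}\label{th:plane}
Let $X$ be a locally finite simplicial triangulation of the plane in which every vertex has degree at least six. Then every finite subgraph of $X$ is independent. In particular, the nearest-neighbor valence bond states on any finite part of the triangular lattice are linearly independent.
\end{theorem}

The shape of the boundary is arbitrary, and sites or bonds may be missing. The theorem also applies to the regular hyperbolic triangulations $\{3,q\}$, $q\geq 7$.

\begin{corollary}\label{cor:arch}
Every finite subgraph of each of the eleven Archimedean lattices is independent. These include the Shastry--Sutherland, trellis and maple-leaf lattices.
\end{corollary}

The boundary of a cylinder need not have any corner, so a further argument is required there. For $L\geq 3$, let $T_L$ be the graph with vertex set $\ZZ/L\ZZ\times\ZZ$ in which $(i,k)$ is joined to
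$$
(i+1,k),\qquad (i,k+1),\qquad (i+1,k+1).
$$
This is the triangular lattice wrapped along a lattice direction, with circumference~$L$.

\begin{theorem}\label{th:cyl}
All finite subgraphs of $T_L$ are independent if and only if $L\geq 4$.
\end{theorem}

\begin{corollary}\label{cor:gram}
For every graph in Theorem~\ref{th:plane} or Corollary~\ref{cor:arch}, and every finite subgraph of $T_L$ with $L\geq4$, the overlap matrix of the valence bond states is positive definite. In particular, no superposition of these states with nonzero amplitudes vanishes.
\end{corollary}

Our last result concerns the cells of~\cite{WS}. The \emph{polygon cell} $P_n$ consists of a cycle of $n$ inner sites, each of which is joined to a boundary site of its own. A \emph{covering} of $P_n$ is a matching $D$ that covers all inner sites. Let $\HHH(D)$ be the space of states having singlets on the edges of $D$ and being arbitrary on the remaining sites. The cell has the \emph{local independence property} if the sum of the spaces $\HHH(D)$ is direct. Wildeboer and Seidel verified this for $3\leq n\leq 7$ and conjectured it for all $n$, see~\cite[\S II.C]{WS}.

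\begin{theorem}\label{th:cell}
For every $n\geq 3$, the cell $P_n$ has the local independence property.
\end{theorem}

By~\cite[\S II]{WS}, independence follows for every lattice covered by such cells, whatever its global topology. For the triangular lattice, in contrast, we do \emph{not} settle periodic boundary conditions in both directions, nor cylinders wrapped along other directions. We record the commonly expected answer.

\begin{conjecture}\label{conj}
Let $\Lambda$ be a group of translations of the triangular lattice all of whose nonzero elements are sufficiently long. Then every finite subgraph of the quotient by $\Lambda$ is independent over $\CC$.
\end{conjecture}

Section~\ref{sec:sing} recalls the dictionary between singlets and brackets. Section~\ref{sec:match} introduces sums of matchings and the operations that we perform on them. Theorems~\ref{th:plane}, \ref{th:cyl} and~\ref{th:cell} are proved in Sections~\ref{sec:plane}, \ref{sec:cyl} and~\ref{sec:cell} respectively, and Section~\ref{sec:out} discusses what remains open.

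\tableofcontents

\section{Singlets and brackets}\label{sec:sing}

Everything in this section is classical. Let $W$ be a finite set of sites, each carrying a spin $1/2$. We identify the up and down states at $v$ with $x_v$ and $1$. Then the state space $\bigotimes_{v\in W}\CC^2$ becomes the space of polynomials of degree at most one in each $x_v$. Up to normalization, the singlet on the sites $u,v$ is
$$
|{\uparrow}\rangle_u|{\downarrow}\rangle_v-|{\downarrow}\rangle_u|{\uparrow}\rangle_v=x_u-x_v=[uv].
$$
This is the determinant of the vectors $(x_u,1)$ and $(x_v,1)$. Hence the valence bond state of a perfect matching $M$ is a nonzero multiple of $p_M$. The overlap matrix is the Gram matrix of these states, so it is positive definite exactly when they are linearly independent. Thus Corollary~\ref{cor:gram} is a restatement of the results preceding it.

The brackets satisfy the Pl\"ucker relation
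\begin{equation}\label{eq:pl}
[ab][cd]-[ac][bd]+[ad][bc]=0.
\end{equation}
Place the sites on a circle. Repeated use of~\eqref{eq:pl} writes every $p_M$ as an integral combination of the monomials of noncrossing matchings, see~\cite{Kem,RTW}.

\begin{example}\label{ex:oct}
By~\eqref{eq:pl}, the complete graph $K_4$ is not independent. The octahedron has eight perfect matchings, while there are only five noncrossing matchings of six points. So it is not independent either. In particular, planarity alone does not suffice in Theorem~\ref{th:plane}.
\end{example}

\section{Brackets and matchings}\label{sec:match}

Fix a graph $X$, possibly infinite. We need to distinguish a formal sum of matchings from the polynomial that it defines.

\begin{definition}
Let $W$ be a finite set of vertices of $X$. We denote by $\FFF(W)$ the $\KK$-vector space with a basis indexed by the perfect matchings of the subgraph induced on $W$. Edges are oriented, and reversing an edge changes the sign of the basis vector. In particular, $\FFF(\emptyset)=\KK$. The \emph{terms} of $f\in\FFF(W)$ are the matchings with nonzero coefficient. We extend $M\mapsto p_M$ to a linear map $f\mapsto p(f)$.

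A \emph{relation on $W$} is a nonzero $f\in\FFF(W)$ with $p(f)=0$. It is \emph{minimal} if there is no relation on a proper subset of $W$.
\end{definition}

There is no relation on the empty set. If some finite subgraph of $X$ fails to be independent, then there is a relation, and hence a minimal one.

\begin{definition}
Let $f\in\FFF(W)$ and $v\in W$. Collect the terms of $f$ that contain the edge $vw$ and remove this edge from them. This gives $f_{vw}\in\FFF(W\setminus\{v,w\})$, and
\begin{equation}\label{eq:exp}
p(f)=\sum_w[vw]\,p(f_{vw}).
\end{equation}
The vertices $w$ with $f_{vw}\neq0$ are the \emph{options} of $v$ in $f$.
\end{definition}

Note that $p(f_{vw})$ involves neither $x_v$ nor $x_w$. The next observation is elementary, and it already gives the result of~\cite{CCK} for the square and honeycomb lattices.

\begin{lemma}\label{le:three}
In a minimal relation, every vertex has at least three options.
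\end{lemma}

\begin{proof}
If $w$ is the only option of $v$, then~\eqref{eq:exp} gives $p(f_{vw})=0$. If $v$ has exactly two options $w,w'$, substitute $x_v=x_{w'}$ in~\eqref{eq:exp}. This gives $[w'w]\,p(f_{vw})=0$. In both cases, $f_{vw}$ is a relation on a proper subset.
\end{proof}

On the cylinder, we will have to keep track of many identified variables at once. For a set $Z$ of vertices and a polynomial $q$, let $q|_Z$ be the result of setting $x_z=0$ for all $z\in Z$.

\begin{definition}
A \emph{pinned relation} is a triple $(W,Z,f)$ with $Z\subseteq W$ and $0\neq f\in\FFF(W)$, such that no term of $f$ has an edge with both ends in $Z$, and $p(f)|_Z=0$. The vertices of $Z$ are called \emph{pinned}, those of $W\setminus Z$ \emph{free}.
\end{definition}

For $Z=\emptyset$, this is just a relation.

\begin{lemma}\label{le:moves}
Let $(W,Z,f)$ be a pinned relation.
\begin{enumerate}[\rm (i)]
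\item Suppose that $z\in Z$ and that all terms of $f$ contain the edge $zw$. Then $(W\setminus\{z,w\},Z\setminus\{z\},f_{zw})$ is a pinned relation.
\item Suppose that $w$ is free and has at most one pinned neighbor. Then either all terms of $f$ join $w$ to this neighbor, or there is a pinned relation $(W,Z\cup\{w\},f')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the vertex $w$ is free, and $0=p(f)|_Z=-x_w\,p(f_{zw})|_Z$.

For (ii), let $f'$ be the part of $f$ formed by the terms in which $w$ is not matched to a pinned vertex. If $f'=0$, the first alternative holds. Otherwise, observe that $p(f-f')|_Z$ is divisible by $x_w$. Hence $p(f')|_{Z\cup\{w\}}=p(f)|_{Z\cup\{w\}}=0$.
\end{proof}

We refer to (i) as \emph{deleting} the edge $zw$, and to the second alternative of (ii) as \emph{pinning}~$w$.

\section{Matchings in the plane}\label{sec:plane}

In this section, $X$ is as in Theorem~\ref{th:plane}. The geometric input is the existence of two consecutive corners, as in the following picture.

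\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(3,0);
\draw (-0.5,-0.87)--(3.5,-0.87);
\draw (-0.5,-0.87)--(0,0);
\foreach \i in {0,1,2,3}{
 \draw[line width=1.6pt] (\i,0)--(\i+0.5,-0.87);
 \fill (\i,0) circle (1.8pt) node[above] {$a_{\i}$};
 \fill (\i+0.5,-0.87) circle (1.8pt) node[below] {$b_{\i}$};
}
\foreach \i in {1,2,3}{\draw (\i,0)--(\i-0.5,-0.87);}
\fill (-0.5,-0.87) circle (1.8pt) node[below] {$c$};
\end{tikzpicture}
\end{center}

\begin{proposition}\label{prop:strip}
Let $\Gamma$ be a nonempty finite subgraph of $X$ with minimum degree at least three. Then there are $k\geq1$, distinct vertices $c,a_0,\ldots,a_k$, and vertices $b_0,\ldots,b_k$ different from all of these, with the following properties.
\begin{enumerate}[\rm (i)]
\item The neighbors of $a_0$ in $\Gamma$ are exactly $c$, $b_0$, $a_1$.
\item For $0<i<k$, the neighbors of $a_i$ in $\Gamma$ are among $a_{i-1}$, $b_{i-1}$, $b_i$, $a_{i+1}$.
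\item The neighbors of $a_k$ in $\Gamma$ are among $a_{k-1}$, $b_{k-1}$, $b_k$.
\end{enumerate}
\end{proposition}

The proof is a curvature count of the kind familiar from small cancellation theory, see~\cite[Ch.~V]{LS}. By a \emph{disc} we mean a subcomplex of $X$ bounded by a cycle. A \emph{chord} of a disc is an edge of the disc that is not on the boundary but has both ends there.

\begin{lemma}\label{le:disc}
Let $\Gamma$ be as in Proposition~\ref{prop:strip}. There are a disc $D$ without chords and a set $E$, consisting of one boundary vertex or of the two ends of a boundary edge, such that every vertex of $\partial D\setminus E$ belongs to $\Gamma$ and has all its $\Gamma$-edges in $D$.
\end{lemma}

\begin{proof}
Take an end block $B$ of a connected component of $\Gamma$. By the degree assumption, $B$ is $2$-connected. Its outer face is therefore bounded by a cycle, which encloses a disc $D_0\supseteq B$. At most one vertex of $B$ has $\Gamma$-edges outside $B$. So we can choose $o\in\partial D_0$ such that all other vertices of $\partial D_0$ have all their $\Gamma$-edges in $D_0$. If $D_0$ has no chord, take $D=D_0$ and $E=\{o\}$.

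Otherwise, each chord cuts $D_0$ into two discs. At least one of them contains $o$ at most as an end of the chord. Among all discs arising in this way, let $D$ have the fewest triangles, and let $E$ consist of the ends of its defining chord. A chord of $D$ would cut off a smaller disc of the same kind, so there is none. Every vertex of $\partial D\setminus E$ differs from $o$, and all its edges in $D_0$ lie in $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
Take $D$ and $E$ from Lemma~\ref{le:disc}, and let $\deg$ denote the degree in $D$. The vertices of $\partial D\setminus E$ have degree at least three, so $D$ is not a single triangle. As $D$ has no chord, it follows that \emph{all} boundary vertices have degree at least three. Moreover, the neighbors of a boundary vertex, apart from the two next to it on $\partial D$, are interior vertices.

For $v\in\partial D$, put $\kappa(v):=4-\deg v\leq1$. Euler's formula gives
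$$
\sum_{v\in\partial D}\kappa(v)+\sum_{v\notin\partial D}(6-\deg v)=6.
$$
The second sum is at most zero, so the first is at least six. Hence $\kappa$ sums to at least four along the path $\partial D\setminus E$. If any two vertices with $\kappa=1$ on this path were separated by one with $\kappa<0$, the sum would be at most one. So there is a subpath $a_0,\ldots,a_k$, $k\geq1$, with degrees $3,4,\ldots,4,3$.

Let $c$ precede $a_0$ and let $b_k$ follow $a_k$ on $\partial D$. The values $\kappa(a_i)$ add up to two, so $\partial D$ has at least four further vertices. Thus $c,a_0,\ldots,a_k,b_k$ are distinct. For $i<k$, let $b_i$ be the third vertex of the triangle of $D$ on the edge $a_ia_{i+1}$. It is an interior vertex, and so it differs from $c$ and from all $a_j$. The lists in (i)--(iii) are the neighbors of the $a_i$ in $D$, and they contain all neighbors in $\Gamma$. Equality holds in (i) because $a_0$ has degree at least three in $\Gamma$.
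\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Assume that $f$ is a minimal relation on $W$. Let $\Gamma$ be the graph on $W$ formed by all edges that occur in terms of $f$. By Lemma~\ref{le:three}, Proposition~\ref{prop:strip} applies to $\Gamma$. Put
$$
W_i:=W\setminus\{a_0,b_0,\ldots,a_{i-1},b_{i-1}\}.
$$
For $i=1,\ldots,k$ in turn, we construct a nonzero $f_i\in\FFF(W_i)$ that uses only edges of $\Gamma$ and satisfies
\begin{equation}\label{eq:walk}
p(f_i)=0\quad\text{after the substitution } x_{a_i}=x_c.
\end{equation}

The options of $a_0$ in $f$ are $c$, $b_0$ and $a_1$. Expand $p(f)=0$ at $a_0$ according to~\eqref{eq:exp}, and substitute $x_{a_0}=x_{a_1}=x_c$. The summands of $c$ and $a_1$ vanish, and $[a_0b_0]$ becomes $[cb_0]\neq0$. Thus $f_1:=f_{a_0b_0}$ satisfies~\eqref{eq:walk}.

Now suppose that $f_i$ has been constructed. The vertices $a_{i-1}$ and $b_{i-1}$ are not in $W_i$. So the options of $a_i$ in $f_i$ are among $b_i$ and $a_{i+1}$, where the latter exists only for $i<k$.

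\medskip
\noindent
\textbf{Case 1: $a_i$ has a single option $w$.} Put $g:=(f_i)_{a_iw}\neq0$. Since $p(g)$ does not involve $x_{a_i}$, condition~\eqref{eq:walk} reads $[cw]\,p(g)=0$. As $w\neq c$, we find that $g$ is a relation on a proper subset of $W$. This contradicts minimality.

\medskip
\noindent
\textbf{Case 2: $a_i$ has both options.} Put $f_{i+1}:=(f_i)_{a_ib_i}\neq0$. Expand $p(f_i)$ at $a_i$ and substitute $x_{a_i}=x_{a_{i+1}}=x_c$. The result is zero by~\eqref{eq:walk}. The summand of $a_{i+1}$ vanishes, and $[a_ib_i]$ becomes $[cb_i]\neq0$. Hence $f_{i+1}$ satisfies~\eqref{eq:walk}.

\medskip
For $i=k$, only Case 1 can occur. So there is no minimal relation.
\end{proof}

\begin{remark}
Both this proof and that of Lemma~\ref{le:three} only use that $[uv]$ is a nonzero polynomial in $x_u,x_v$ which vanishes for $x_u=x_v$. The singlet of two spins $s$ is $[uv]^{2s}$. So Theorem~\ref{th:plane} holds equally for singlet coverings by spins of any size $s>0$.
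\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:arch}]
Four of the lattices have degree three. Each of their nonempty finite subgraphs has a vertex of degree at most two, so Lemma~\ref{le:three} rules out a minimal relation. The square, kagome and maple-leaf lattices are subgraphs of the triangular lattice. We complete the three remaining lattices to triangulations with all degrees six, so that Theorem~\ref{th:plane} applies.

In the trellis lattice $3^3.4^2$, insert parallel diagonals into all squares. The Shastry--Sutherland lattice $3^2.4.3.4$ is the square grid $\ZZ^2$ with a diagonal in each square whose lower left corner $(i,j)$ has $i+j$ even. This diagonal is rising for even $j$ and falling for odd $j$. Insert diagonals into the other squares by the same rule. In the lattice $3.4.6.4$, join a new vertex inside each hexagon to its six corners, and orient all hexagons counterclockwise. Each square has two sides on hexagons; insert the diagonal between their initial points.
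\end{proof}

\section{Matchings on the cylinder}\label{sec:cyl}

Now let $X=T_L$. We call $R_k:=\ZZ/L\ZZ\times\{k\}$ the $k$-th \emph{row}, and write $R_{\geq k}$ for the union of the rows $R_l$ with $l\geq k$. The \emph{left} and \emph{right neighbors} of $(i,k)$ are $(i-1,k)$ and $(i+1,k)$. The following proposition says that a single gap in a pinned row is enough to get rid of all pinned vertices.

\begin{proposition}\label{prop:gap}
Let $(W,Z,f)$ be a pinned relation with $W\subseteq R_{\geq k}$ and $Z=W\cap R_k$. If $\emptyset\neq Z\neq R_k$, then there is a relation on a proper subset of $W$.
\end{proposition}

We prove it by moving the pinned vertices from one row to the next.

\begin{lemma}\label{le:fill}
Let $(W,Z,f)$ be a pinned relation with $Z\subseteq R_k\not\subseteq W$. Suppose that no pinned vertex has a free left neighbor. Then there is a pinned relation $(W',Z',f')$ with $W'\subseteq W$ and $Z'=W'\cap R_k$.
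\end{lemma}

\begin{proof}
Suppose that $R_k$ contains a free vertex. Since $R_k\not\subseteq W$, there is a free $w\in R_k$ whose left neighbor is not free. By assumption, its right neighbor is not pinned. So $w$ has at most one pinned neighbor. By Lemma~\ref{le:moves}, we can pin $w$ or delete the edge to its left neighbor. Both operations preserve the assumptions and decrease the number of free vertices in $R_k$. We repeat this until none is left.
\end{proof}

\begin{lemma}\label{le:empty}
Under the assumptions of Proposition~\ref{prop:gap}, there is a pinned relation $(W',Z',f')$ with $W'\subseteq W\cap R_{\geq k+1}$ and $Z'\subseteq R_{k+1}\not\subseteq W'$, in which no pinned vertex has a free left neighbor.
\end{lemma}

\begin{proof}
Write $u_i:=(i,k)$ and $w_i:=(i,k+1)$, so that $u_i$ is adjacent to $w_i$ and $w_{i+1}$. We modify the pinned relation step by step, keeping its name, and maintain the conditions
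\begin{equation}\label{eq:inv}
W\cap R_k\subseteq Z\subseteq R_k\cup R_{k+1},
\qquad
w_j\in Z\ \Rightarrow\ u_j,\,w_{j-1}\notin W.
\end{equation}
They hold at the outset. As long as $W$ meets $R_k$, choose $t$ with $u_t\in W$ and $u_{t+1}\notin W$. Terms have no edge between pinned vertices, so the options of $u_t$ are free vertices among $w_t$ and $w_{t+1}$.

\medskip
\noindent
\textbf{Case 1: $w_{t+1}$ is not free.} Then all terms contain $u_tw_t$, and we delete this edge.

\medskip
\noindent
\textbf{Case 2: $w_{t+1}$ is free.} Its neighbors in $R_k\cup R_{k+1}$ are $u_t$, $u_{t+1}$, $w_t$ and $w_{t+2}$. We have $u_{t+1}\notin W$. By~\eqref{eq:inv}, $w_t$ is not pinned because $u_t\in W$, and $w_{t+2}$ is not pinned because $w_{t+1}\in W$. So $u_t$ is the only pinned neighbor of $w_{t+1}$. By Lemma~\ref{le:moves}, we can delete $u_tw_{t+1}$ or pin $w_{t+1}$. In the second event, all terms of the new sum contain $u_tw_t$, and we delete this edge. Afterwards, \eqref{eq:inv} also holds for $j=t+1$.

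\medskip
Each step removes one vertex of $R_k$ and one of $R_{k+1}$ from $W$, and at least one step is made. When $W$ no longer meets $R_k$, we have reached the desired pinned relation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Apply Lemma~\ref{le:empty}, and then Lemma~\ref{le:fill} to the row $R_{k+1}$. We obtain a pinned relation $(W',Z',f')$ with $W'\subsetneq W$, $W'\subseteq R_{\geq k+1}$ and $Z'=W'\cap R_{k+1}\neq R_{k+1}$. If $Z'$ is empty, then $f'$ is a relation. Otherwise, we conclude by induction on $|W|$.
\end{proof}

It remains to deal with a first row that has no gap. Here we expand the relation in the variables of that row.

\begin{proof}[Proof of Theorem~\ref{th:cyl}]
Two consecutive rows of $T_3$ form an octahedron, which is not independent by Example~\ref{ex:oct}. So let $L\geq4$, and assume that $f$ is a minimal relation on $W$. Minimality and Proposition~\ref{prop:gap} give the following.
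\begin{itemize}
\item[$(*)$] There is no pinned relation $(W',Z',f')$ with $W'\subsetneq W$, $W'\subseteq R_{\geq k}$ and $Z'=W'\cap R_k\neq R_k$, for any $k$.
\end{itemize}

We may assume that $W\subseteq R_{\geq0}$ and that $W$ meets $R_0$. Suppose that $R_0\not\subseteq W$. Then Lemma~\ref{le:fill}, applied to $(W,\emptyset,f)$, yields a pinned relation $(W',Z',f')$ with $Z'=W'\cap R_0\neq R_0$. If $Z'$ is empty, then $W'\subsetneq W$, contradicting minimality. If not, Proposition~\ref{prop:gap} contradicts minimality. Hence $R_0\subseteq W$.

Write $u_i:=(i,0)$ and $w_i:=(i,1)$, and abbreviate $s_i:=x_{u_i}$ and $y_i:=x_{w_i}$. We sort the terms of $f$ by the set $H$ of their edges inside $R_0$, which is a matching of the cycle $R_0$. This gives
$$
0=p(f)=\sum_H p_H\,p(f_H),
$$
where $f_H$ is a sum of matchings of $W\setminus V(H)$ without edges inside $R_0$. Put $g_H:=p(f_H)|_{R_0}$. By $(*)$, we have
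\begin{equation}\label{eq:gH}
H\neq\emptyset\ \text{ and }\ g_H=0\quad\Longrightarrow\quad f_H=0.
\end{equation}
Let $j$ be the least size of a matching $H$ with $f_H\neq0$.

\medskip
\noindent
\textbf{Case 1: $j\geq2$.} The part of $p(f)$ of degree $j$ in the variables $s_i$ is
$$
\sum_{|H'|=j}p_{H'}\,g_{H'}=0.
$$
Fix $H$ of size $j$ with $f_H\neq0$. Removing the edges of $H$ cuts the cycle $R_0$ into $j$ arcs. Identify the variables $s_i$ along each arc. This kills $p_{H'}$ unless $H'\subseteq H$, that is, unless $H'=H$. It does not kill $p_H$: since $j\geq2$, every edge of $H$ joins two different arcs. The $g_{H'}$ do not involve the $s_i$. So $g_H=0$, contradicting~\eqref{eq:gH}.

\medskip
\noindent
\textbf{Case 2: $j\leq1$.} Let $e_i$ be the edge $u_iu_{i-1}$, with bracket $s_i-s_{i-1}$. Write $f_i$ and $g_i$ for $f_H$ and $g_H$ with $H=\{e_i\}$. We will show that $f_\emptyset$ and all $f_i$ are zero, which contradicts $j\leq 1$. Put
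$$
\Omega:=\prod_iy_i,\qquad t_i:=1/y_i,\qquad W_2:=W\cap R_{\geq2}.
$$

There are only two ways to match all of $R_0$ into $R_1$. Therefore
$$
p(f_\emptyset)=\alpha\prod_i(y_i-s_i)+\beta\prod_i(y_{i+1}-s_i),
$$
where $\alpha$ and $\beta$ are the polynomials of two elements of $\FFF(W_2)$. Both elements are zero if $R_1\not\subseteq W$. The part of $p(f)$ of degree zero in the $s_i$ gives $\beta=-\alpha$. The coefficient of $s_i$ in the part of degree one then gives
$$
g_i-g_{i+1}-\alpha\,\Omega\,(t_i-t_{i+1})=0.
$$
Consequently, the rational function
\begin{equation}\label{eq:gamma}
\gamma:=g_i/\Omega-\alpha t_i
\end{equation}
does not depend on $i$.

Next we describe $g_i$. In a term of $f_i$, the $L-2$ vertices $u_{i+1},\ldots,u_{i-2}$ are matched to all but one of the $L-1$ vertices $w_{i+1},\ldots,w_{i-1}$. These vertices form a zigzag path, so the omitted vertex $w_m$ determines the edges used. The rest of the term is a perfect matching of
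$$
W_{i,m}:=W_2\cup\bigl(W\cap\{w_i,w_m\}\bigr).
$$
Thus there are $h_{i,m}\in\FFF(W_{i,m})$ with
$$
g_i/\Omega=\sum_{m\neq i}t_it_m\,p(h_{i,m}).
$$
The polynomial $p(h_{i,m})$ has degree at most one in each of $y_i$ and $y_m$, and involves no other $y_l$. So $\gamma$ is a polynomial of degree at most two in the $t_l$, with coefficients depending only on the variables of $W_2$. Its quadratic part is
$$
t_i\sum_{m\neq i}t_m\,p(h_{i,m})|_{R_1}.
$$
This holds for every $i$. A quadratic form divisible by all $L>2$ variables $t_i$ is zero. Hence $p(h_{i,m})|_{R_1}=0$ for all $i\neq m$.

The terms of $h_{i,m}$ that contain the edge $w_iw_m$ contribute nothing to $p(h_{i,m})|_{R_1}$. If there were any other terms, they would form a pinned relation on $W_{i,m}$ with pinned set $W_{i,m}\cap R_1\neq R_1$. This is excluded by $(*)$. So every term of $h_{i,m}$ contains $w_iw_m$, and in particular $h_{i,m}=0$ unless $m=i\pm1$. Since $t_it_m(y_i-y_m)=t_m-t_i$, equation~\eqref{eq:gamma} becomes
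$$
\gamma=\lambda_i(t_{i+1}-t_i)+\mu_i(t_{i-1}-t_i)-\alpha t_i,
$$
with polynomials $\lambda_i,\mu_i$ in the variables of $W_2$.

As $L\geq4$, the variable $t_{i+2}$ does not occur on the right-hand side. Letting $i$ vary, we see that the linear form $\gamma$ involves none of the $t_l$, so $\gamma=0$. Comparing coefficients yields $\lambda_i=\mu_i=\alpha=0$. Now $g_i=0$, and $f_i=0$ by~\eqref{eq:gH}. Finally, $\alpha=\beta=0$ implies $f_\emptyset=0$, because there is no relation on $W_2$.
\end{proof}

\section{Polygon cells}\label{sec:cell}

Number the inner sites of $P_n$ cyclically. Let $x_1,\ldots,x_n$ be their variables, and let $z_1,\ldots,z_n$ be those of the corresponding boundary sites. A covering is determined by its edges on the cycle. These form an arbitrary matching $N$ of the cycle, and the inner sites in the set $S(N)$ not covered by $N$ are matched to their boundary sites. The associated space of states consists of the polynomials
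$$
p_N(x)\prod_{i\in S(N)}(x_i-z_i)\cdot\Phi_N,
$$
where $\Phi_N$ is a polynomial of degree at most one in each $z_i$ with $i\notin S(N)$.

\begin{proof}[Proof of Theorem~\ref{th:cell}]
Suppose that
\begin{equation}\label{eq:cell}
\sum_Np_N(x)\prod_{i\in S(N)}(x_i-z_i)\cdot\Phi_N(z)=0.
\end{equation}
We have to show that every $\Phi_N$ is zero.

We begin with the perfect matchings of the cycle, which exist only for even $n\geq4$. There are two of them, say $N_1$ containing the edge $\{1,2\}$ and $N_2$ containing $\{1,n\}$. Every other $N$ has $|S(N)|\geq2$, so its summand vanishes to second order along $x=z$. Evaluate~\eqref{eq:cell} and its derivative with respect to $x_1$ at $x=z$. With $q_l:=p_{N_l}(z)\Phi_{N_l}(z)$, we get
$$
q_1+q_2=0,\qquad \frac{q_1}{z_1-z_2}+\frac{q_2}{z_1-z_n}=0.
$$
Since $z_2\neq z_n$, this forces $\Phi_{N_1}=\Phi_{N_2}=0$.

Now let $n$ be arbitrary, and assume that some $\Phi_N$ is nonzero. Choose such an $N$ for which $S:=S(N)$ is minimal under inclusion. We have just seen that $S\neq\emptyset$. Substitute $x_i=z_i$ in~\eqref{eq:cell} for all $i\notin S$. This kills the summand of $N'$ unless $S(N')\subseteq S$. By minimality, the remaining nonzero summands have $S(N')=S$. The cycle with $S$ removed is a disjoint union of paths and has at most one perfect matching, so $N'=N$. We are left with
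$$
p_N(z)\prod_{i\in S}(x_i-z_i)\cdot\Phi_N(z)=0,
$$
which is a contradiction.
\end{proof}

\section{Outlook}\label{sec:out}

Our proofs for the triangular lattice start at a boundary, and this is why they do not reach the torus of Conjecture~\ref{conj}. On a cylinder wrapped along a direction other than a lattice direction, convex and concave corners of the boundary can alternate. Then the analogue of Proposition~\ref{prop:strip} fails, and there are no closed rows to use in its place.

A stronger question is whether the bond at a given site of the triangular lattice can be read off by an operator of bounded range, as it can for the square lattice~\cite[\S II.D]{WS}. A positive answer would imply Conjecture~\ref{conj}. Operators of this kind are also the ingredient from which local $\mathrm{SU}(2)$-invariant Hamiltonians are built in~\cite{Sei}.

Finally, two nearby cases are not decided by our arguments. One is that of triangulations with vertices of degree five, which lie between Theorem~\ref{th:plane} and Example~\ref{ex:oct}. The other is the cubic lattice. There, deleting a bond at a corner does not lower the degrees of the other two neighbors of that corner, so the identified variables cannot be pushed along the boundary in the same way.

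\end{document}
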